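\documentclass[12pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\D}{\Diamond}
\newcommand{\lin}{\mathit{lin}}
\newcommand{\sbf}{\mathit{sbf}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\up}{{\uparrow}}
\newcommand{\fit}{\rightsquigarrow}

\begin{document}

\title{Axiomatizations of the one-variable fragments\\
of $\mathbf{QK4.3}$ and $\mathbf{QS4.3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the one-variable fragments of the predicate modal logics
$\mathbf{QK4.3}$, $\mathbf{QS4.3}$, and $\mathbf{QK4.3.D.X}$, with or
without the Barcan formula, are finitely axiomatizable, and we give the
axioms. In particular, $\mathbf{K4.3}\times\mathbf{S5}$ is finitely
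axiomatizable, which settles a problem left open by Kurucz and
Marcelino. So is the product of the tense logic of linear orders with
$\mathbf{S5}$.
\end{abstract}

The one-variable fragment of the classical predicate logic
$\mathbf{QCl}$ has a simple calculus of its own: once $\forall x$ is
read as a modality, it becomes $\mathbf{S5}$. One might hope to obtain
the one-variable fragment of a predicate modal logic $\mathbf{Q}\Lambda$
just as simply, by putting together $\Lambda$, $\mathbf{S5}$, and the
converse Barcan formula, with the Barcan formula added if domains are
constant. This works for logics such as $\mathbf{K}$ and
$\mathbf{S4}$~\cite{FS77,GSh98,GKWZ}. In general it fails, since a
derivation of a one-variable formula may need further variables;
see~\cite{ShSh} for examples and counterexamples, and~\cite{BK} for
recent results on $\mathbf{GL}$ and $\mathbf{Grz}$. Thus, finite
axiomatizability of a predicate logic leaves open that of its
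one-variable fragment.

The question is of particular interest for logics of linear frames.
Rybakov and Shkatov~\cite{RSh23,RSh21} showed that $\mathbf{QK4.3}$,
$\mathbf{QS4.3}$, and $\mathbf{QK4.3.D.X}$, with or without the Barcan
formula, are undecidable with two variables. The related
three-dimensional logics, such as
$\mathbf{K4.3}\times\mathbf{S5}\times\mathbf{S5}$, are not finitely
axiomatizable~\cite{HHK}. With one variable and constant domains, we get
the products $\mathbf{K4.3}\times\mathbf{S5}$,
$\mathbf{S4.3}\times\mathbf{S5}$, and
$\mathbf{K4.3.D.X}\times\mathbf{S5}$. These are
decidable~\cite{Rey97,GKWZ}, but lack the finite model
property~\cite{Kur17}. The axiomatization theorem of Gabbay and
Shehtman~\cite{GSh98} does not apply to them, as linearity is not a Horn
condition. Kurucz and Marcelino proved that
$\mathbf{K4.3}\times\mathbf{K}$ cannot be axiomatized with finitely many
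proposition letters~\cite{KMa}. They then proved that the class of
finite frames for $\mathbf{K4.3}\times\mathbf{S5}$ is decidable, and
left open both whether this logic is finitely axiomatizable and how to
axiomatize it explicitly, even by infinitely many
formulas~\cite{KMb}.\footnote{The introduction of~\cite{HKKM} names
$\mathbf{K4.3}\times\mathbf{S5}$ in passing as not finitely
axiomatizable, with a reference to the 2012 work of Kurucz and
Marcelino. We take this for a misprint for
$\mathbf{K4.3}\times\mathbf{K}$: it is stated in~\cite{KMb} that their
negative results do not cover $\mathbf{K4.3}\times\mathbf{S5}$.}

In this paper, we give finite axiomatizations for all six one-variable
fragments. Each new axiom compares the histories of just two
individuals. The difficulty is to show that this suffices to place any
number of histories on a single time line. We build models step by step
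from pairs of states, as in the mosaic method of Reynolds~\cite{Rey97},
but our pairs are taken from powers of the canonical frame, and each is
joined by a compact chain. From the standard theory we use canonical
models and the technique of maximal points in descriptive
frames~\cite{CZ}.

One-variable formulas are built from monadic letters and a single
variable. We omit the variable, and so regard them as propositional
formulas with the modalities $\Box$ and $\forall$. We write
$\D^+\varphi$ for $\varphi\vee\D\varphi$, and $\Box^+\varphi$ for
$\varphi\wedge\Box\varphi$. The least normal logic containing $L$ and
$\varphi$ is denoted by $L\oplus\varphi$. Throughout, $\Lambda$ is one of
\[
\begin{array}{lcl}
\mathbf{K4.3} &=& \mathbf{K4}\ \oplus\
  \Box(\Box^+p\to q)\vee\Box(\Box^+q\to p);\\
\mathbf{S4.3} &=& \mathbf{K4.3}\ \oplus\ \Box p\to p;\\
\mathbf{K4.3.D.X} &=& \mathbf{K4.3}\ \oplus\ \D\top\ \oplus\
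  \Box\Box p\to\Box p.
\end{array}
\]
The bimodal logic $\mathbf{M}\Lambda$ is axiomatized by $\Lambda$ for
$\Box$, by $\mathbf{S5}$ for $\forall$, and by the converse Barcan
formula $\exists\D p\to\D\exists p$. Let
\[
\lin\ =\ \forall\bigl(\D p\to\D(\D p\wedge\exists q)\bigr)\ \vee\
         \forall\bigl(\D q\to\D(\D^+q\wedge\exists p)\bigr).
\]

\begin{theorem}\label{t1}
The one-variable fragment of $\mathbf{Q}\Lambda$ is
$\mathbf{M}\Lambda\oplus\lin$.
\end{theorem}

Logics with the Barcan formula
$\mathit{bf}=\forall x\,\Box P(x)\to\Box\forall x\,P(x)$ need two more
axioms, the first of which is a strengthening of $\mathit{bf}$:
\begin{align*}
\sbf\ =\ {}&\D\bigl(p\wedge\exists(r\wedge\neg\D^+q)\bigr)\ \to\
   \D(\D p\wedge\exists q)\vee\exists(\D r\wedge\neg\D q);\\[4pt]
\cut\ =\ {}&\D\bigl(p\wedge\neg\D^+o\wedge\exists(r\wedge\neg\D^+q)\bigr)
   \ \wedge\ \Box^+(\D p\wedge\exists q\to\D o)\\
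 &\wedge\ \Box^+\bigl(\D o\to\forall q_1\wedge\D(\forall q_2\wedge\D o)\bigr)\\
 &\to\ \exists\Bigl(\D r\wedge\Box^+\bigl(\D^+q\to
   q_1\wedge\D(q_2\wedge\D(\exists o\wedge\D r))\bigr)\Bigr).
\end{align*}
Recall that $\Lambda\times\mathbf{S5}$ is the set of one-variable
formulas valid on all Kripke frames for $\Lambda$ with constant domains.

\begin{theorem}\label{t2}
Both $\Lambda\times\mathbf{S5}$ and the one-variable fragment of
$\mathbf{Q}\Lambda\oplus\mathit{bf}$ are equal to
$\mathbf{M}\Lambda\oplus\lin\oplus\sbf\oplus\cut$.
\end{theorem}

The result carries over to the language with a past modality. Let
$\mathbf{Lin}$ be the tense logic with the axioms of $\mathbf{K4.3}$ for
both directions of time. The \emph{mirror image} of a formula, or of a
statement, is obtained by exchanging past and future.

\begin{theorem}\label{t3}
The logic $\mathbf{Lin}\times\mathbf{S5}$ is axiomatized over
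$\mathbf{Lin}$ by the axioms of
$\mathbf{MK4.3}\oplus\lin\oplus\sbf\oplus\cut$ and their mirror images.
\end{theorem}

The proofs go as follows. After checking soundness, we derive from the
axioms three first-order properties of the canonical frame. We then show
that these allow one more history to be added to finitely many
synchronized ones (Lemma~\ref{extension}). Repeating this step gives a
model over a linear order.

\paragraph{Soundness.}

\begin{lemma}\label{sound}
$\lin\in\mathbf{QK4.3}$ and $\sbf,\cut\in\mathbf{QK4.3}\oplus\mathit{bf}$.
\end{lemma}

\begin{proof}
We first argue at a world $\tau$ of a Kripke model for $\mathbf{QK4.3}$.
Suppose $\tau$ sees a world $\sigma$ with $p(d)$ and a world $\sigma'$
with $q(e)$. If $\sigma'$ sees $\sigma$, then $\D p(d)\wedge\exists q$
holds at $\sigma'$. Otherwise $\D^+q(e)\wedge\exists p$ holds at
$\sigma$. This gives $\lin$.

Now let the domain be constant. Let the antecedent of $\sbf$ or $\cut$
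hold of $d$ at $\tau$, with its first conjunct witnessed by a world
$\tau'$ and an individual $e$. Then $\D r(e)$ holds at $\tau$. Every
world with $q(e)$ that equals or is seen by $\tau$ must see $\tau'$, and
so satisfies $\D p(d)\wedge\exists q$. This gives $\sbf$. For $\cut$,
let $\sigma$ equal or be seen by $\tau$, and let $\D^+q(e)$ hold at
$\sigma$. By the second conjunct and transitivity, $\D o(d)$ holds at
$\sigma$. By the third, so does $q_1(e)\wedge\D(q_2(e)\wedge\D o(d))$.
Finally, every successor of $\tau$ with $o(d)$ sees $\tau'$, and so
satisfies $\exists o\wedge\D r(e)$.

Once $d$ and $e$ are fixed, these arguments are propositional: about the
quantifiers they use only that instances of $\forall\chi\to\chi$ and
$\chi\to\exists\chi$ hold at all worlds. By Kripke completeness of
$\mathbf{K4.3}$, they yield derivations, with two variables in place of
$d$ and $e$. For $\sbf$ and $\cut$, we first use $\mathit{bf}$ to move
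the quantifier for $e$ in front of the diamond.
\end{proof}

\paragraph{Frames.}
Given a transitive relation $R$, we write $x\le y$ if $x=y$ or $xRy$; we
write $x\sim y$ if $x\le y\le x$, and $x<y$ if $x\le y$ and
$y\not\le x$. The classes of $\sim$ are \emph{clusters}. A cluster is
either an irreflexive point or a set of reflexive points that all see
one another. A \emph{chain} is a set of pairwise $\le$-comparable
points. Points $x<y$ are \emph{adjacent} in a set if it contains no $z$
with $x<z<y$.

From now on, a \emph{frame} is a descriptive frame $\langle W,R,E\rangle$
in which $E$ is an equivalence, $R$ is transitive, and each set
$\up x=\{y:x\le y\}$ is a chain. Thus, $W$ is a compact Hausdorff space
with a base of clopen sets, $R$ and $E$ are closed in $W^2$, and the
sets $\D P=R^{-1}[P]$ and $\exists P=E[P]$ are clopen whenever $P$ is.
Valuations take clopen values. The canonical frames of our logics are
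frames in this sense.

A set is \emph{saturated} if it is a union of $E$-classes. We freely use
three consequences of compactness. Images and preimages of closed sets
under closed relations are closed. A closed saturated set is the
intersection of its clopen saturated supersets. A non-empty closed set
has $\le$-minimal and $\le$-maximal elements (by Zorn's lemma).

Define the closed saturated sets
\[
c(x,y)=E[\{z:xRzRy\}],\qquad c(x)=c(x,x).
\]
So, $c(x)$ is empty if $x$ is irreflexive, and otherwise it is the union
of the $E$-classes that meet the cluster of $x$. For closed saturated
$Y$ and $Z$, put
\[
\begin{array}{lcl}
a\to_Z b &\text{iff}& aRb,\text{ and }aRw<b\text{ implies }w\in Z;\\[2pt]
a\fit_{Y,Z}b &\text{iff}& aRb,\text{ and }aRw'\le w<b\text{ with }
   w\notin Z\text{ implies }w'\in Y\text{ and }wRa.
\end{array}
\]
Both relations depend only on the clusters of $a$ and $b$. Each is the
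intersection of its instances for clopen saturated supersets of the
indices. Also, $a\fit_{Y,Z}b$ implies $a\to_{Y\cup Z}b$, and
$\fit_{\varnothing,Z}$ coincides with $\to_Z$.

\begin{lemma}\label{arrows}
The relations $\to_Z$ and $\fit_{Y,Z}$ are closed. If $b\in Z$ and
$b\to_Z b'$, then $a\to_Z b$ implies $a\to_Z b'$, and $a\fit_{Y,Z}b$
implies $a\fit_{Y,Z}b'$.
\end{lemma}

\begin{proof}
Suppose $aRb$, and $a\to_Z b$ fails because of $w$. Take a clopen
$P\ni w$ disjoint from $Z\cup\up b$. Then $\to_Z$ fails throughout the
neighbourhood $\D P\times(W\setminus\D^+P)$ of $(a,b)$. Suppose
$a\fit_{Y,Z}b$ fails because of $w'$ and $w$, and choose $P$ in the same
way. If $w'\notin Y$, replace the first factor by $\D(Q\cap\D^+P)$,
where $Q\ni w'$ is clopen and disjoint from $Y$. If $w$ does not see
$a$, replace it by $Q\cap\D(P\setminus\D Q)$, where $Q\ni a$ is clopen
and $w\notin\D Q$.

For the second claim, if $aRw<b'$ and $w\notin Z$, then $b\not\le w$,
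and hence $w<b$.
\end{proof}

The three properties we need are these:
\begin{itemize}
\item[(A)] if $xRy$ and $aEx$, then $a\to_{c(x,y)}b$ for some $b$ with
$bEy$;
\item[(B)] if $xRy$ and $bEy$, then $a\to_{c(x,y)}b$ for some $a$ with
$aEx$;
\item[(C)] if $x<y$ are adjacent in $W$, $bEy$, $c(y)\subseteq c(b)$,
and $c(x)\not\subseteq c(b)$, then there is $a<b$ such that $c(a)=c(x)$
and every $w$ with $a<w<b$ lies in $c(y)$.
\end{itemize}
Call $b$ \emph{$S$-terminal} if $w\in S$ and $b\to_S w$ imply $wRb$.
Every point is $\varnothing$-terminal.

\begin{lemma}\label{full}
Assume \textup{(A)}, and let $S=c(x)$.
\begin{itemize}
\item[\textup{(i)}] If $aEx$, then $S\subseteq c(a)$ or $c(a)\subseteq S$.
\item[\textup{(ii)}] If $a,e\in S$, there is an $S$-terminal $b$ with
$bEe$, $a\to_S b$, and $S\subseteq c(b)$.
\item[\textup{(iii)}] If \textup{(B)} holds and $b,e\in S$, there is $a$
with $aEe$, $a\to_S b$, and $S\subseteq c(a)$.
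\end{itemize}
\end{lemma}

\begin{proof}
Applying (A) within the cluster of $x$, we see that every point of $S$
has a $\to_S$-successor in every $E$-class included in $S$.

(i) If $S\not\subseteq c(a)$, then $a\in S$, and $a\to_S b$ for some
$b\notin c(a)$. Then $a<b$, so $c(a)\subseteq S$.

(ii) Take a maximal $b$ in the non-empty closed set
$\{b\in S:a\to_S b\}$. By Lemma~\ref{arrows}, $b$ is $S$-terminal. Its
$\to_S$-successors in $S$ therefore lie in its cluster, and so
$S\subseteq c(b)$. Now move $b$ within its cluster to the class of $e$.

(iii) Argue likewise, using (B) and a minimal element of
$\{a\in S:a\to_S b\}$.
\end{proof}

\begin{lemma}\label{corr}
A frame validating $\mathbf{MK4.3}\oplus\lin$ satisfies \textup{(A)}. If
it also validates $\sbf$, it satisfies \textup{(B)}; if it also
validates $\cut$, it satisfies \textup{(C)}.
\end{lemma}

\begin{proof}
(A) By the converse Barcan formula and compactness, the closed set
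$R[a]\cap E[y]$ is non-empty. Let $b$ be minimal in it. Suppose $aRw<b$
and $w\notin c(x,y)$. No $z$ with $xRzRy$ is $E$-equivalent to $w$. By
minimality, no $z$ with $aRz\le w$ is $E$-equivalent to $y$. By
compactness, there are clopen $P\ni y$ and $Q\ni w$ such that
$x\notin\D(\D P\cap\exists Q)$ and $a\notin\D(\D^+Q\cap\exists P)$. As
$x\in\D P$, $a\in\D Q$, and $aEx$, this refutes $\lin$.

(B) Let $B\ni b$ be clopen, and let $Q$ be clopen and disjoint from
$c(x,y)\cup\up b$. No successor of $x$ in $\exists Q$ sees $y$. Hence
$x\notin\D(\D P\cap\exists Q)$ for some clopen $P\ni y$. By $\sbf$, the
set $E[x]\cap(\D B\setminus\D Q)$ is non-empty. As $B$ and $Q$ vary,
these closed sets form a downward directed family. Any point $a$ of
their intersection is as required.

(C) The point $x$ is reflexive. Moving it within its cluster, we may
assume that $x\notin c(b)$, and hence $x\notin c(y)$. Fix $z_0\sim x$ and
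clopen saturated sets
\[
U\supseteq c(x),\quad V\supseteq c(y),\quad M\ni x,\quad N\ni z_0,
\quad\text{with }M\cap(V\cup c(b))=\varnothing.
\]
We claim that
\begin{equation}\label{claim}
\text{some }a\in M\text{ satisfies }a\fit_{U,V}b\text{ and }
c(a)\cap N\ne\varnothing.
\end{equation}
Take a clopen $O$ with $x\in O\subseteq M$ and $y\notin\D^+O$. By
adjacency, the points of $\up x$ lying in $\D O$ are exactly those of
the cluster of $x$. Again by adjacency, no point of the closed set
$\up x\setminus(V\cup\D O)$ sees $y$. So this set is disjoint from
$\D P$, for some clopen $P\ni y$.

Let $B\ni b$ be clopen, and let $Q$ be clopen and disjoint from
$V\cup\up b$. Give $o,p,q,r,q_1,q_2$ the values $O,P,Q,B,U,N$. Then the
antecedent of $\cut$ holds at $x$, so the formula under the outer
$\exists$ in its consequent holds at some point of $E[x]$. The value of
that formula decreases as $B$ decreases and $Q$ increases. By
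compactness, a single $a_0\in E[x]$ serves for all $B$ and $Q$. Hence
$a_0Rb$ and, by compactness again,
\begin{equation}\label{cof}
\begin{array}{l}
\text{if }a_0\le w'\le w<b\text{ and }w\notin V,\text{ then }w'\in U\\
\text{and }w'Rw_1Rw_2Rb\text{ for some }w_1\in N,\ w_2\in M.
\end{array}
\end{equation}
Every $w\in M$ that sees $b$ satisfies $w<b$ and $w\notin V$. So we can
apply (\ref{cof}) to $w'=w=a_0$, which shows that the closed set
$\{w\in M:a_0RwRb\}$ is non-empty. Let $a$ be maximal in it. Whenever
(\ref{cof}) is applied with $a\le w'$, maximality gives $w_2\le a$.
Taking $w'=w=a$, we get $w_1\in c(a)\cap N$. If $aRw'\le w<b$ and
$w\notin V$, then $w'\in U$ by (\ref{cof}), and (\ref{cof}) applied to
the pair $w,w$ gives $wRa$. This proves (\ref{claim}).

The conditions on $a$ in (\ref{claim}) are closed. Shrinking $U,V,M,N$,
we find that, for each $z_0\sim x$, the closed set
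\[
\{a\in E[x]:\ a\fit_{c(x),c(y)}b\text{ and }z_0\in c(a)\}
\]
is non-empty. By Lemma~\ref{full}(i), the sets $c(a)$ with $aEx$ are
linearly ordered by inclusion. Hence the displayed sets have the finite
intersection property. Let $a$ belong to all of them, so that
$c(x)\subseteq c(a)$. As $a\notin c(b)$, we have $aRa<b$ and
$a\notin c(y)$. Now $a\fit_{c(x),c(y)}b$, applied with $w=a$, gives
$c(a)\subseteq c(x)$. It also shows that $a<w<b$ implies $w\in c(y)$.
\end{proof}

\paragraph{Segments.}
Fix a frame satisfying (A). Let $W_n$ be the closed subset of $W^n$
consisting of the tuples whose coordinates are all $E$-equivalent. Such
a tuple describes $n$ individuals at one moment. On $W_n$, put $uRv$ if
$u_iRv_i$ for all $i$, and derive $\le$, $<$, and $\sim$ from this
relation as before. We write $aEu$ if $aEu_1$, and put
$c(u)=\bigcap_i c(u_i)$. By Lemma~\ref{full}(i),
\begin{equation}\label{least}
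c(u)=c(u_j)\text{ for some }j.
\end{equation}
A tuple $u$ is reflexive if, and only if, $c(u)\ne\varnothing$.

Let $sRt$ in $W_n$. A \emph{presegment} from $s$ to $t$ is a chain
$T\subseteq\{u:s\le u\le t\}$ that contains $s$ and $t$ and has the
following witness property:
\begin{itemize}
\item[(W)] if $u\in T$, $P$ is clopen, $u_i\in\D P$, and
$t_i\notin\D^+P$, then there is $v\in T$ with $uRv$ and $v_i\in P$.
\end{itemize}
A \emph{segment} is a presegment that is closed and is a union of
clusters of $W_n$. We write $s\lhd t$ if there is a segment from $s$
to~$t$.

\begin{lemma}\label{segments}
\textup{(i)} Every presegment extends to a segment with the same ends.

\textup{(ii)} If $n=1$, then $sRt$ implies $s\lhd t$.

\textup{(iii)} If $T$ is a segment from $s$ to $t$, $u\in T$, and
$sRuRt$, then $s\lhd u\lhd t$.

\textup{(iv)} If $T$ is a segment from $s$ to $t$, $u\in T$, and
$u_iRw<t_i$, then there is $v\in T$ with $uRv$ and $v_i=w$.
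\end{lemma}

\begin{proof}
(i) The closure $\overline T$ of a presegment $T$ is a chain between $s$
and $t$. The set of $u\in\overline T$ that see some $v\in\overline T$
with $v_i\in P$ is closed, and $\D P$ is open. So (W) passes to
$\overline T$. Adding all tuples $\sim$-equivalent to members of
$\overline T$ preserves these properties and closedness.

(ii) Take $\{u:s\le u\le t\}$.

(iii) Take $\{v\in T:v\le u\}$ and $\{v\in T:u\le v\}$. For the first
set, note that $u_i\notin\D^+P$ implies $t_i\notin\D^+P$, and that no
$v\ge u$ then has $v_i\in P$.

(iv) Apply (W) to all clopen $P\ni w$ disjoint from $\up t_i$, and use
compactness.
\end{proof}

Let $T$ be a segment from $s$ to $t$. Every non-empty $Y\subseteq T$ has
a supremum among the clusters of $T$, and this cluster meets the closure
of $Y$. Indeed, the closures of the sets $\{y\in Y:y_0\le y\}$, for
$y_0\in Y$, have a common point, and this point is a least upper bound
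of $Y$. The same holds for infima.

For $u,v\in T$, let $c_T(u,v)=E[\{z_1:z\in T,\ uRzRv\}]$. As $T$ is a
union of clusters, $c_T(u,u)=c(u)$. So $c(z)\subseteq c_T(u,v)$ whenever
$z\in T$ and $u\le z\le v$. If the cluster of $v$ is not first and has
no immediate predecessor, then, by compactness,
\begin{equation}\label{limit}
\textstyle\bigcap\{c_T(u,v):u\in T,\ u<v\}=c(v).
\end{equation}
The mirror image of (\ref{limit}) holds as well.

\begin{lemma}\label{jump}
Let $u<v$ be adjacent in $T$, and let $c(v_j)=c(v)$. Then either
$u_j\sim v_j$ and $c(u)\subseteq c(v)$, or $u_j<v_j$ are adjacent in $W$
and $c(u_j)=c(u)$. In both cases, $c(u_j,v_j)=c(u)\cup c(v)=c_T(u,v)$.
\end{lemma}

\begin{proof}
If $u_j\sim v_j$, then $c(u)\subseteq c(u_j)=c(v_j)=c(v)$. Otherwise,
consider any $w$ with $u_jRw<v_j$. By Lemma~\ref{segments}(iv), $w=z_j$
for some $z\in T$ with $uRz$. As $v\not\le z$, adjacency gives
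$z\sim u$. Hence $w\sim u_j$ and $w\in c(u)$. The claims follow.
\end{proof}

The next lemma says that, as regards (A) and (B), a segment behaves like
the history of a single individual.

\begin{lemma}\label{transfer}
Let $u,v\in T$, $uRv$, and $Z=c_T(u,v)$. For every $a$ with $aEu$, there
is $b$ with $bEv$ and $a\to_Z b$. If \textup{(B)} holds, then, for every
$b$ with $bEv$, there is $a$ with $aEu$ and $a\to_Z b$.
\end{lemma}

\begin{proof}
By compactness, it suffices to prove this with $Z$ replaced by a clopen
saturated $U\supseteq Z$. We work in $\{z\in T:u\le z\le v\}$. Call a
step $yRz$ \emph{short} if $c(y_j,z_j)\subseteq U$ for some $j$. It is
enough to reach $v$ from $u$ by a non-empty finite sequence of short
steps. Indeed, we can then apply (A), or (B), to the relevant coordinate
at each step. The intermediate points lie in $U$, so the resulting
arrows compose by Lemma~\ref{arrows}.

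Steps within a cluster are short by (\ref{least}), which settles the
case $u\sim v$. Steps between adjacent tuples are short by
Lemma~\ref{jump}. Let $G$ consist of $u$ and the tuples reachable from
it by short steps, and let $K=\sup G$. Choose $z\in K$ in the closure of
$G$, and $j$ with $c(z_j)=c(z)\subseteq U$. The set
$\{y:c(y_j,z_j)\subseteq U\}$ is open and contains $z$, so it contains
some $y\in G$. Either $y=z$ or $yRz$ is a short step. Hence
$K\subseteq G$.

Suppose $v\notin K$. Then $K$ has no immediate successor, so it is the
infimum of $\{y:K<y\le v\}$. Choose $z\in K$ in the closure of this set,
and $j$ with $c(z_j)=c(z)$. The open set $\{y:c(z_j,y_j)\subseteq U\}$
contains $z$, and hence some $y$ with $K<y\le v$. Then $y\in G$, a
contradiction.
\end{proof}

\paragraph{Adding an individual.}

\begin{lemma}\label{extension}
Let $s\lhd t$ in $W_n$.
\begin{itemize}
\item[\textup{(i)}] If $aEs$, then $(s,a)\lhd(t,b)$ in $W_{n+1}$, for
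some $b$.
\item[\textup{(ii)}] If \textup{(B)} and \textup{(C)} hold and $bEt$,
then $(s,a)\lhd(t,b)$ in $W_{n+1}$, for some $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be a segment from $s$ to $t$. We first attach a state of the new
individual to each tuple of $T$, and then insert the states that were
skipped.

\emph{Step 1.} We find a map $f\colon T\to W$, with $f(u)Eu$ for all
$u$, such that
\begin{itemize}
\item[(f1)] if $uRv$, then $f(u)\to_{c_T(u,v)}f(v)$;
\item[(f2)] if $u<v$ are adjacent in $T$, then
$f(u)\fit_{c(u),c(v)}f(v)$;
\item[(f3)] $a=f(s)$ if $s$ is irreflexive, and $a\to_{c(s)}f(s)$
otherwise;\\
$b=f(t)$ if $t$ is irreflexive, and $f(t)\to_{c(t)}b$ otherwise.
\end{itemize}
In case (i) we shall put $b=f(t)$, and in case (ii) $a=f(s)$, so only
one half of (f3) has to be secured. All the conditions are closed in the
compact space $\prod_{u\in T}E[u_1]$. It therefore suffices to satisfy
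them on the clusters of finitely many tuples $u^0<\dots<u^m$, with
$u^0\sim s$ and $u^m\sim t$. We choose the values $f(u^k)$ one by one,
so that $c(u^k)\subseteq c(f(u^k))$. This inclusion lets us map the rest
of the cluster of $u^k$ into the cluster of $f(u^k)$. By
Lemma~\ref{arrows}, (f1) and (f2) need only be secured for consecutive
members $u<v$ of the list. Write $S=c(u)$, $S'=c(v)$, and $Z=c_T(u,v)$.

\emph{Case} (i). We go upwards, also making each $f(u)$ a
$c(u)$-terminal point. The first value is $a$ if $s$ is irreflexive, and
is given by Lemma~\ref{full}(ii) otherwise. Suppose $x=f(u)$ has been
chosen. Let $y$ be minimal among the successors of $x$ with $yEv$. By
Lemma~\ref{transfer}, such $y$ exists and $x\to_Z y$.

Suppose $u$ and $v$ are adjacent in $T$, so that $Z=S\cup S'$. We claim
that $x\fit_{S,S'}y$. Let $xRw'\le w<y$ and $w\notin S'$. If $w'\in S'$,
then $w'Rw$, and Lemma~\ref{full}(ii) gives $y'$ with $y'Ev$ and
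$w'\to_{S'}y'$. By minimality, $w<y\le y'$, so $w\in S'$, a
contradiction. Thus, every such $w'$, including $w$, lies in $S$. So
$x\to_S w$, and $wRx$ because $x$ is $S$-terminal. This proves the
claim.

If $v$ is irreflexive, put $f(v)=y$. Otherwise, use
Lemma~\ref{full}(ii) to choose an $S'$-terminal $f(v)$ with
$y\to_{S'}f(v)$ and $S'\subseteq c(f(v))$. Lemma~\ref{arrows} gives (f1)
and (f2).

\emph{Case} (ii). We go downwards. The first value is $b$ if $t$ is
irreflexive, and is given by Lemma~\ref{full}(iii) otherwise. Suppose
$y=f(v)$ has been chosen. Lemma~\ref{transfer} gives $x$ with $xEu$ and
$x\to_Z y$. If $u$ is irreflexive, put $f(u)=x$; in this case (f2)
follows from (f1). If $u$ is reflexive and not adjacent to $v$, use
Lemma~\ref{full}(iii) to choose $f(u)\to_S x$ with
$S\subseteq c(f(u))$.

There remains the case where $u$ is reflexive and adjacent to $v$. If
$S\subseteq c(y)$, choose $f(u)\sim y$. Otherwise $S\not\subseteq S'$,
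so Lemma~\ref{jump} gives points $u_j<v_j$, adjacent in $W$, with
$c(u_j)=S$ and $c(v_j)=S'$. Apply (C) to them and $y$. We get $x'<y$
such that $c(x')=S$ and all points strictly between $x'$ and $y$ lie in
$S'$. Then $x'\fit_{S,S'}y$, and we choose $f(u)\sim x'$.

\emph{Step 2.} All points of $W$ considered from now on lie in the chain
$\up a$. Call $w$ \emph{free} if $aRw<b$ and $w$ is not an irreflexive
value of $f$. For free $w$, the relation $f(u)\le w$ implies $f(u)Rw$.
To each free $w$ we assign a cluster $L(w)$ of $T$, depending only on
the cluster of $w$, such that
\begin{itemize}
\item[(p1)] $w\in c(u)$ for $u\in L(w)$; in particular, $L(w)$ is
reflexive;
\item[(p2)] $f(u)\le w$ for $u<L(w)$, and $w<f(u)$ for $u>L(w)$;
\item[(p3)] if $L(w)$ has an immediate successor, then $w\le f(u)$ for
$u\in L(w)$.
\end{itemize}
Let $K=\inf\{u\in T:w<f(u)\}$, taken to be the last cluster if the set
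is empty. Then $K$ satisfies (p2). Fix $v\in K$.

Suppose $f(v)\le w$. If $K$ is last, it satisfies (p1) by (f3).
Otherwise it has no immediate successor, and it satisfies (p1) by (f1)
and the mirror image of (\ref{limit}). In both cases, put $L(w)=K$.

Suppose $w<f(v)$. If the whole cluster of $w$ lies in $c(v)$, put
$L(w)=K$. This is so if $K$ is first, by (f3). It is also so if $K$ is
not first and has no immediate predecessor, by (f1) and (\ref{limit}).
In the remaining case, some $u<v$ is adjacent to $v$, and some
$w^*\sim w$ lies outside $c(v)$. As $f(u)Rw^*<f(v)$, condition (f2)
shows that $w\sim f(u)$ and that the cluster of $w$ lies in $c(u)$. Let
$L(w)$ be the cluster of $u$.

In each case (p1)--(p3) hold. Using (p1), choose $g(w)\in L(w)$ with
$wEg(w)$, and put
\[
T'=\{(s,a),(t,b)\}\cup\{(u,f(u)):u\in T\}\cup
   \{(g(w),w):w\text{ is free}\}.
\]
By Lemma~\ref{segments}(i), it remains to show that $T'$ is a
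presegment.

\emph{Step 3: $T'$ is a chain.} By (f1), (f3), and (p1), we have
$(s,a)R(t,b)$, and all members of $T'$ lie between these two. The pairs
$(u,f(u))$ form a chain by (f1). A pair $(g(w),w)$ is comparable with
$(u,f(u))$ by (p2) if $u\notin L(w)$. If $u\in L(w)$, they are
comparable because $u$ and $g(w)$ see each other and $f(u)$ is
reflexive.

Now consider $(g(w),w)$ and $(g(w'),w')$. If $w\sim w'$, they lie in one
cluster. Let $w<w'$, and suppose $L(w')<L(w)$. For $u\in L(w')$,
condition (p2) gives $f(u)\le w<w'$. So, by (p3), $L(w')$ has no
immediate successor. Take $z$ with $L(w')<z<L(w)$. Then (p2) gives
$w'<f(z)\le w$, a contradiction. Hence $L(w)\le L(w')$, and
$(g(w),w)R(g(w'),w')$.

\emph{Step 4: $T'$ satisfies} (W). Let $(u,e)\in T'$. There is nothing
to check for $(t,b)$.

For the new coordinate, suppose $eRw\in P$ and $b\notin\D^+P$. Then
$aRw<b$, so $T'$ contains a pair $(v,w)$. If $e<w$, then $(u,e)R(v,w)$,
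since $T'$ is a chain. Otherwise $e\sim w$, the point $w$ is reflexive
and hence free, and we take $v=g(w)$. Then $u\le v$: this is clear if
$u=s$ or $u=g(e)$, and it follows from (p2) if $e=f(u)$. As $v$ is
reflexive, $(u,e)R(v,w)$.

For an old coordinate, suppose $u_i\in\D P$ and $t_i\notin\D^+P$. Let
$v$ be maximal in the non-empty closed set $\{v\in T:uRv,\ v_i\in P\}$.
If $u<v$, then $(u,e)R(v,f(v))$, since $T'$ is a chain. Suppose
$u\sim v$. By (W) for $T$ and the maximality of $v$,
\[
\{z\in T:u<z\}=\{z\in T:z_i\notin\D P\}.
\]
This set is closed and contains $t$, so it has a minimal element. Thus,
the cluster of $u$ has an immediate successor. By (p3) and (f3),
$e\le f(u)$, whichever kind of pair $(u,e)$ is. As $f(u)Rf(v)$, we again
have $(u,e)R(v,f(v))$.
\end{proof}

\paragraph{Completeness.}

\begin{lemma}\label{model}
A formula satisfiable in a frame with \textup{(A)} is satisfiable over a
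countable strict linear order with expanding domains. If \textup{(B)}
and \textup{(C)} also hold, the domain can be made constant. If $R$ is
serial and dense, the order can be made serial and dense. If $R$ is
reflexive, the order can be replaced by its reflexive closure.
\end{lemma}

\begin{proof}
Fix a valuation and a point satisfying the formula. A \emph{network} is
a finite linear order of moments $\tau$, each with a finite non-empty
set $D_\tau$ and a $D_\tau$-indexed tuple $h_\tau$ of $E$-equivalent
points. For consecutive moments $\tau<\tau'$, we require that
$D_\tau\subseteq D_{\tau'}$ and
$h_\tau\lhd h_{\tau'}{\restriction}D_\tau$. In the constant domain case,
we require that $D_\tau=D_{\tau'}$. Start with one moment and one
individual, labelled by the given point. A network can be extended in
the following ways.

Suppose $h_\tau(d)\models\exists\psi$. Add a new individual at $\tau$,
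labelled by an $E$-equivalent point satisfying $\psi$. Continue it
through the later moments by Lemma~\ref{extension}(i). In the constant
domain case, also continue it through the earlier moments by
Lemma~\ref{extension}(ii).

Suppose $h_\tau(d)\models\D\psi$, and let $\sigma\ge\tau$ be the last
moment with $h_\sigma(d)\models\D\psi$. If $\sigma$ is the last moment
of the network, choose a successor $w$ of $h_\sigma(d)$ satisfying
$\psi$. By Lemma~\ref{segments}(ii) and repeated use of
Lemma~\ref{extension}(i), we have $h_\sigma\lhd v$ for some $v$ with
$v(d)=w$. Append a moment labelled by $v$. Now let $\sigma$ have a next
moment $\sigma'$, and put $t=h_{\sigma'}{\restriction}D_\sigma$. If
$t(d)\models\psi$, nothing is needed. Otherwise
$t(d)\not\models\D^+\psi$, so, by (W), a segment from $h_\sigma$ to $t$
contains some $v$ with $h_\sigma RvRt$ and $v(d)\models\psi$. By
Lemma~\ref{segments}(iii), we can insert a moment labelled by $v$
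between $\sigma$ and $\sigma'$.

If $R$ is dense, we can also insert a moment between any two consecutive
ones, because every segment from $s$ to $t$ then contains some $v$ with
$sRvRt$. Indeed, otherwise $s$ and $t$ would be irreflexive and
adjacent, and Lemma~\ref{jump} would give $c(s_j,t_j)=\varnothing$.

Carry out all these tasks in a fair sequence of length $\omega$, and
take the union. Make a letter true of $d$ at $\tau$ if it is true at
$h_\tau(d)$. Since $\tau<\tau'$ implies $h_\tau(d)Rh_{\tau'}(d)$,
induction shows that every formula is true of $d$ at $\tau$ exactly when
it is true at $h_\tau(d)$. If $R$ is reflexive, the same induction works
for the reflexive closure of the order. Seriality is secured by the
tasks for $\D\top$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Lemma~\ref{sound}, each of the bimodal calculi is included in the
corresponding one-variable fragment. That fragment is valid on Kripke
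frames for $\Lambda$ with expanding or, respectively, constant domains.
Conversely, a formula not derivable in the calculus is refuted in its
canonical frame. This frame is reflexive if $\Lambda=\mathbf{S4.3}$, and
serial and dense if $\Lambda=\mathbf{K4.3.D.X}$. By Lemmas~\ref{corr}
and~\ref{model}, the formula is refuted on a Kripke frame for $\Lambda$
with domains of the required kind.
\end{proof}

\paragraph{The past modality.}

\begin{proof}[Proof of Theorem \ref{t3}]
Soundness follows from Lemma~\ref{sound} by symmetry. The canonical
frame is a frame with respect to both $R$ and $R^{-1}$, and it satisfies
(A)--(C) and their mirror images. We now require segments to satisfy the
mirror image of (W) as well. Lemma~\ref{segments} holds for this notion,
by symmetry. The construction of Lemma~\ref{model} can then supply past
witnesses in the same way as future ones, provided that
Lemma~\ref{extension} holds too. Its two parts are now mirror images of
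each other, so we prove only (ii). Let $T$ be a segment from $s$ to $t$,
and let $bEt$.

Write $x\to^*_Z y$ if $xRy$ and every $w$ with $x<wRy$ lies in $Z$; this
is the mirror image of $\to_Z$. Write $x\Rightarrow_Z y$ if both
$x\to_Z y$ and $x\to^*_Z y$. For $x<y$, this means that
$c(x,y)\subseteq Z$. The relation $\Rightarrow_Z$ is closed, and it
composes through points of $Z$.

If $uRv$ in $T$ and $yEv$, then $x\Rightarrow_{c_T(u,v)}y$ for some $x$
with $xEu$. Indeed, Lemma~\ref{transfer} and its mirror image give one
such point for $\to$ and one for $\to^*$, and the later of the two
serves for both. The proof of Lemma~\ref{full}(iii) now gives the
following:
\begin{itemize}
\item[($*$)] if $u\in T$, $S=c(u)$, and $y\in S$, there is $x$ with
$xEu$, $x\Rightarrow_S y$, and $S\subseteq c(x)$ that is
\emph{$S$-initial}, i.e., $w\in S$ and $w\Rightarrow_S x$ imply $xRw$.
\end{itemize}

\emph{Step 1.} In place of $f$, we find maps $f^-,f^+\colon T\to W$,
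with $f^\pm(u)Eu$, such that
\begin{itemize}
\item[(g1)] $f^-(u)=f^+(u)$ if $u$ is irreflexive; if $uRvRu$, then
$f^-(u)Rf^-(v)$, $f^+(u)Rf^+(v)$, and $f^-(u)\Rightarrow_{c(u)}f^+(u)$;
\item[(g2)] if $u<v$, then $f^+(u)\Rightarrow_{c_T(u,v)}f^-(v)$;
\item[(g3)] if $u<v$ are adjacent, then $f^+(u)\to_{c(u)}f^-(v)$,
$f^+(u)\to^*_{c(v)}f^-(v)$, and no $w$ satisfies $f^+(u)<w<f^-(v)$;
\item[(g4)] $b=f^+(t)$ if $t$ is irreflexive, and
$f^+(t)\Rightarrow_{c(t)}b$ otherwise.
\end{itemize}
These conditions are closed. For the last clause of (g3), suppose
$x<w<y$, and take a clopen $P\ni w$ containing no point $\le x$ and no
point $\ge y$. Every pair $x'Ry'$ close enough to $(x,y)$ has
$x'\in\D P$, with no point of $P$ being $\le x'$ or $\ge y'$. So some
point of $P$ lies strictly between $x'$ and $y'$.

As before, we go downwards through finitely many clusters. We keep
$c(u)\subseteq c(f^\pm(u))$, and, for reflexive $u$, we obtain a
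$c(u)$-initial $f^-(u)$ from $f^+(u)$ by ($*$). The value $f^+(t)$, and
$f^+(u)$ at a non-adjacent step, are chosen as in
Lemma~\ref{extension}, with $\Rightarrow$ in place of $\to$. For
adjacent $u<v$, let $y=f^-(v)$, $S=c(u)$, and $S'=c(v)$.

If $S=\varnothing$, choose $f^+(u)=x\Rightarrow_{S'}y$. Either
$x\sim y$, or $c(x,y)\subseteq S'$. In the latter case every $w$ with
$xRwRy$ satisfies $w\sim y$, since $y$ is $S'$-initial. In both cases
(g3) holds. If $\varnothing\ne S\subseteq c(y)$, choose $f^+(u)\sim y$.

Otherwise, Lemma~\ref{jump} and (C) give adjacent points $u_j<v_j$ and a
point $x<y$ such that $c(u_j)=c(x)=S$, $c(v_j)=S'$, and all points
strictly between $x$ and $y$ lie in $S'$. We claim that $c(y)=S'$. If
not, take $z\notin S'$ with $yRzRy$. By (B), there is $z'$ with $z'Ez$
and $z'\to_{c(y)}v_j$. As $z'\notin c(v_j)$, we have $z'<v_j$. Hence
$z'\le u_j$, by adjacency and linearity of the past. So
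$S\subseteq c(y)$, a contradiction. It follows that $x<w<y$ would imply
$w\Rightarrow_{S'}y$, contrary to $y$ being $S'$-initial. Thus, (g3)
holds if we choose $f^+(u)\sim x$.

\emph{Step 2.} Put $a=f^-(s)$. Suppose $aRw<b$ and $w$ is not an
irreflexive value of $f^\pm$. Put $L^+(w)=\sup\{u:f^-(u)\le w\}$, and
fix $v\in L^+(w)$. Then $f^+(u)\le w$ for $u<v$, and $w<f^-(u)$ for
$u>v$. Moreover, $w\in c(v)$:
\begin{itemize}
\item if $w<f^-(v)$, the supremum is not attained, and we use (g2)
and (\ref{limit});
\item if $f^-(v)\le w<f^+(v)$, we use (g1);
\item if $f^+(v)\le w$, we use (g4) when $L^+(w)$ is last, (g3) when it
has an immediate successor, and (g2) with the mirror image of
(\ref{limit}) otherwise.
\end{itemize}
The same cases show that
\begin{itemize}
\item[($**$)] $w\le f^+(v)$ if the cluster of $v$ has an immediate
successor, and $f^-(v)\le w$ if it has an immediate predecessor.
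\end{itemize}
Symmetrically, suppose $a<wRb$ and $w$ is not an irreflexive value of
$f^\pm$. Put $L^-(w)=\inf\{u:w\le f^+(u)\}$, taken to be the last
cluster if the set is empty. This cluster has the mirror images of the
properties above, with (g4) covering the case of the empty set.

If both clusters are defined, then $L^-(w)\le L^+(w)$. Otherwise
$w<f^-(v)$ for $v\in L^-(w)$, so, by ($**$), $L^-(w)$ has no immediate
predecessor. Any $z$ with $L^+(w)<z<L^-(w)$ then gives
$w<f^-(z)\le f^+(z)<w$.

Let $T'$ consist of $(s,a)$, $(t,b)$, all pairs $(u,f^\pm(u))$, and one
pair $(v,w)\in W_{n+1}$ with $v\in L^\pm(w)$ for each cluster $L^\pm(w)$
just defined. If $w$ is irreflexive, keep only one of its two pairs.

\emph{Steps 3 and 4.} The set $T'$ is a chain by the argument of
Lemma~\ref{extension}, with ($**$) in place of (p3); the contradiction
there now reads $w'\le f^-(z)\le f^+(z)\le w$. Two inserted pairs whose
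new coordinates lie in one reflexive cluster are comparable because
their tuples are reflexive. Property (W) for the old coordinates follows
as before, with ($**$) and $f^+$ in place of (p3) and $f$. For the new
coordinate, when $e\sim w$ we take the pair over $L^+(w)$. This works
because no pair $(u,e)\in T'$ with $e\sim w$ has $u>L^+(w)$. The mirror
image of (W) follows symmetrically.
\end{proof}

\paragraph{Finite frames.}
A finite frame is descriptive in the discrete topology. So
Lemmas~\ref{corr} and~\ref{model} also sharpen the decidability theorem
of~\cite{KMb}:

\begin{corollary}
A finite Kripke frame validates $\mathbf{K4.3}\times\mathbf{S5}$ if, and
only if, $R$ is transitive and weakly connected, $E$ is an equivalence,
and \textup{(A)--(C)} hold. Hence, these frames are defined among finite
frames by a single first-order sentence, and can be recognized in
polynomial time.
\end{corollary}

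Finite frames also show that each new axiom adds to the preceding ones.

\begin{proposition}
Let $L=\mathbf{M}\Lambda\oplus\mathit{bf}$. Then $\lin\notin L$,
$\sbf\notin L\oplus\lin$, and $\cut\notin L\oplus\lin\oplus\sbf$.
\end{proposition}

\begin{proof}
Given an alphabet $\Sigma$, let $\Omega$ be a reflexive cluster with one
point for each letter. A word such as $\Omega01\Omega$ denotes a chain
of clusters, in which each single letter stands for a reflexive point.
Consider the following disjoint unions of two chains, with $E$ relating
points that carry the same letter:
\[
\begin{array}{lll}
\mathfrak F_1: & \Omega01\Omega\text{ and }\Omega02\Omega, & \Sigma=\{0,1,2\};\\
\mathfrak F_2: & \Omega01\Omega\text{ and }\Omega1\Omega, & \Sigma=\{0,1,2\};\\
\mathfrak F_3: & \Omega01\Omega\text{ and }\Omega1\Omega, & \Sigma=\{0,1\}.
\end{array}
\]
In each frame, $R$ is reflexive and both compositions of $R$ and $E$ are
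universal, so $L$ is valid. Let $x<y$ be the two middle points of the
first chain. In $\mathfrak F_1$, (A) fails for $x$, $y$, and the middle
$0$ of the second chain. By inspection, $\mathfrak F_2$ satisfies (A),
and $\mathfrak F_3$ satisfies (A) and (B). For $x$, $y$, and the middle
point of the second chain, (B) fails in $\mathfrak F_2$ and (C) fails in
$\mathfrak F_3$.

Now (A) implies the validity of $\lin$, by Lemmas~\ref{sound}
and~\ref{model}. Also, (B) implies the validity of $\sbf$: if the point
$a$ supplied by (B) satisfies $\D q$, then the first disjunct of the
consequent holds, and otherwise the second does. It remains to apply
Lemma~\ref{corr}.
\end{proof}

Our proofs depend on compactness and on the freedom to insert new
moments. They do not cover $\mathbf{GL.3}\times\mathbf{S5}$ or the
one-variable logic of the frame $\langle\mathbb N,<\rangle$.

\begin{thebibliography}{99}

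\bibitem{BK} G.~Bezhanishvili and M.~Khan. Finite axiomatization of
$\mathbf{Grz}\times\mathbf{S5}$ and $\mathbf{GL}\times\mathbf{S5}$.
arXiv:2512.09381.

\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford
University Press, 1997.

\bibitem{FS77} G.~Fischer Servi. On modal logic with an intuitionistic
base. \emph{Studia Logica}, 36, 1977.

\bibitem{GKWZ} D.~Gabbay, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev.
\emph{Many-Dimensional Modal Logics: Theory and Applications}. Elsevier,
2003.

\bibitem{GSh98} D.~Gabbay and V.~Shehtman. Products of modal logics,
Part~1. \emph{Logic Journal of the IGPL}, 6, 1998.

\bibitem{HKKM} C.~Hampson, S.~Kikot, A.~Kurucz, and S.~Marcelino.
Non-finitely axiomatisable modal product logics with infinite canonical
axiomatisations. arXiv:1905.09536.

\bibitem{HHK} R.~Hirsch, I.~Hodkinson, and A.~Kurucz. On modal logics
between $\mathbf K\times\mathbf K\times\mathbf K$ and
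$\mathbf{S5}\times\mathbf{S5}\times\mathbf{S5}$. \emph{Journal of
Symbolic Logic}, 67, 2002.

\bibitem{Kur17} A.~Kurucz. Bimodal logics with a `weakly connected'
component without the finite model property. arXiv:1502.05834.

\bibitem{KMa} A.~Kurucz and S.~Marcelino. Non-finitely axiomatisable
two-dimensional modal logics. \emph{Journal of Symbolic Logic},
77(3):970--986, 2012.

\bibitem{KMb} A.~Kurucz and S.~Marcelino. Finite frames for
$\mathbf{K4.3}\times\mathbf{S5}$ are decidable. In \emph{Advances in
Modal Logic}, volume~9, 2012.

\bibitem{Rey97} M.~Reynolds. A decidable temporal logic of parallelism.
\emph{Notre Dame Journal of Formal Logic}, 38(3):419--436, 1997.

\bibitem{RSh21} M.~Rybakov and D.~Shkatov. Algorithmic properties of
first-order modal logics of linear Kripke frames in restricted
languages. \emph{Journal of Logic and Computation}, 2021.
arXiv:2105.11811.

\bibitem{RSh23} M.~Rybakov and D.~Shkatov. Algorithmic properties of
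$\mathbf{QK4.3}$ and $\mathbf{QS4.3}$. arXiv:2307.02800.

\bibitem{ShSh} V.~Shehtman and D.~Shkatov. Some prospects for
semiproducts and products of modal logics. arXiv:2607.17928.

\end{thebibliography}

\end{document}
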